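# Noncommutative dyonic AdS branes: a comparison theorem for scalar hair and exact critical magnetic fields

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a charged scalar on the dyonic AdS$_4$ black brane with a noncommutative (NC), Gaussian mass distribution. It has been argued that the steeper AdS$_2$ throat of this geometry promotes scalar hair. We determine when such an enhancement occurs, using the full radial equation and no matching approximation. At equal temperature, charge density and magnetic field it never occurs: for scalar charge $q\ge1$ and mass $m^2L^2\ge-2$, the NC brane has at most as many bound states as the commutative one in every Landau level. This holds at all temperatures, for every nearness parameter $\alpha\ge1$, and for a class of non-Gaussian profiles. For $q=1$ and $m^2L^2=-2$ we bound the largest upper critical field from both sides in closed form, in the canonical and grand canonical ensembles. The bounds coincide for $\alpha\le\sqrt7/2$ and for $\alpha\ge3/\sqrt2$. At fixed chemical potential, NC effects raise this field if and only if $\alpha<\alpha_*\simeq1.1$, by a factor $1.61$ at $\alpha=1$. At fixed horizon radius and charges, the number of bound states is monotone in the smearing.

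## 1 Introduction and summary

A charged AdS black brane can develop scalar hair at low temperature, which is the gravitational description of a superconducting transition [2, 3]. With a magnetic field, the onset of hair is a linear problem on the dyonic brane [3, 4].

De la Cruz-López, Herrera-Aguilar, Martínez-Carbajal and Patiño-López [1] posed this problem for a brane whose mass is smeared over a length $\sqrt\theta$, following [5]. They measured the smearing by the *nearness parameter* $\alpha=r_h/\sqrt{8\theta}\ge1$ and computed the radius of the AdS$_2$ throat. They estimated the upper critical field by a matching method, whose output depends on an arbitrary matching point. From plots of approximate Schrödinger potentials they concluded that NC effects create bound states absent on the commutative (C) brane.

Approximate treatments of related NC models do not agree on the sign of the effect. A higher critical temperature is reported in [6] and a higher critical field in [9], while [7, 8] find that condensation becomes harder.

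The usual exact tool is the Breitenlohner–Freedman (BF) bound of the throat [3, 10], whose dependence on the magnetic field is known [11]. Its violation is sufficient for an instability; see [12, 13] for rigorous results of this kind. It need not be necessary, since a state can bind outside the throat. Ren [14] separated the two mechanisms on the extremal Reissner–Nordström–AdS$_5$ brane by solving the wave equation. Sucu and Sakallı [15] proved sharpness of the throat bound for a neutral, curvature-coupled scalar on an asymptotically flat smeared black hole. None of these exact results compares the NC and C dyonic branes.

Our results are the following.

- **Fixed temperature, charge and magnetic field.** Smearing never increases the number of bound states (Result 1, section 5). The whole NC unstable region lies inside the commutative one. This covers the scalar charge and the masses plotted in [1], and reverses the conclusion drawn there for this ensemble.
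- **Critical fields.** We bound the supremum over all temperatures of the upper critical field in closed form, and determine it exactly on two ranges of $\alpha$ (Result 2, section 6.1).
- **Fixed chemical potential.** This supremum exceeds its commutative value exactly when $1\le\alpha<\alpha_*$ (Result 3, section 6.2). In that window there is hair at fields for which the C brane has none at any temperature.
- **Fixed horizon radius and charges.** Here the enhancement proposed in [1] holds for every scalar charge and mass, and is monotone in $\alpha$ (section 7).

All statements concern static linear perturbations. Approximate decimal values are evaluations of the closed formulas below.

## 2 The setup

### 2.1 The background

We set $L=1$ and use the normalization of [1]:

$$
ds^2=-\frac{\Delta}{r^2}dt^2+\frac{r^2}{\Delta}dr^2+r^2(dx_1^2+dx_2^2),\qquad
\Delta=r^4-rM(r)+\mathcal Q^2+\mathcal B^2, \tag{2.1}
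$$

$$
A=\mu\Big(1-\frac{r_h}{r}\Big)dt+2\mathcal B\,x_1dx_2,\qquad \mu=\frac{2\mathcal Q}{r_h},\qquad \mathcal Q,\mathcal B\ge0 .
$$

The C brane has constant $M$. The NC brane has $M(r)\propto\int_0^r v^2e^{-v^2/4\theta}dv$.

From now on $r$ is measured in units of $r_h$ and $\Delta$ in units of $r_h^4$. Define

$$
u=r-1,\qquad a=\frac{\mathcal Q}{r_h^2},\qquad b=\frac{\mathcal B}{r_h^2},\qquad \nu=a^2+b^2,\qquad h=\frac{rM'}{M}\Big|_{\rm horizon}.
$$

The reduced Hawking temperature is

$$
\tau\equiv\frac{4\pi T}{r_h}=\Delta'\big|_{u=0}=3-\nu-(1+\nu)h, \tag{2.2}
$$

and we always require $\tau\ge0$. On the C brane, $\Delta$ equals

$$
\Delta_\tau=\tau u+u^2P,\qquad P=6+4u+u^2=r^2+2r+3. \tag{2.3}
$$

The Ricci scalar of (2.1) is $-\Delta''/r^2$. We call a brane with bounded $M\in C^2$ *admissible* if

$$
\Delta''\ge12r^2\quad(r\ge1),\qquad 0<h\le\tfrac65 . \tag{2.4}
$$

The first condition says that the Ricci scalar is at most $-12$ outside the horizon. This is the requirement behind the cutoff $\alpha\ge1$ of [1]. Since $\Delta_\tau''=12r^2$, two integrations give

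$$
\Delta\ge\Delta_\tau\qquad(u\ge0). \tag{2.5}
$$

### 2.2 Bound states

Consider a static scalar of mass $m$ and charge $q>0$ in the Landau level $n\ge0$. The radial equation of [1] is the case $q=1$ of the Euler–Lagrange equation for

$$
\mathcal E[R]=\int_0^\infty\Big[\Delta R'^2+\Big(m^2r^2+2\beta-K\frac{r^2u^2}{\Delta}\Big)R^2\Big]du,\qquad K=4q^2a^2,\quad \beta=(2n+1)qb. \tag{2.6}
$$

This is the quadratic part of the free energy. Test functions are smooth and compactly supported in $[0,\infty)$, with $R(0)$ free. This corresponds to regularity at the horizon and the fast falloff at the boundary, as in [1].

The *number of bound states* $N_n$ is the supremum of the dimensions of spaces of test functions on which $\mathcal E$ is negative definite. By the min–max principle, it counts the levels of the Schrödinger operator of [1] below the Landau energy $-2\beta$. The normal phase is unstable to hair when $N_0>0$.

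We call $\mathcal E$ *gapped* if $\mathcal E[R]\ge c\int R^2du$ for some $c>0$. A gapped form has neither bound states nor a static zero mode.

We shall repeatedly use the fact that $\mathcal E$ increases when $\Delta$, $m^2$ or $\beta$ increases.

## 3 Temperature and extremality of the Gaussian brane

Put $x=2\alpha^2\ge2$. For the Gaussian profile,

$$
\Delta=r^4+\nu-(1+\nu)\,rG,\qquad G=1+h\int_1^r v^2e^{-x(v^2-1)}dv, \tag{3.1}
$$

$$
\frac1h=S(x)\equiv\int_0^1v^2e^{x(1-v^2)}dv=\sum_{k\ge0}\frac{(2x)^k}{(2k+3)!!}. \tag{3.2}
$$

The function $S$ is increasing, and the first five terms give $S(2)>5/6$. Moreover,

$$
\Delta''-12r^2=2(1+\nu)h\,r^2(xr^2-2)e^{-x(r^2-1)}\ge0 .
$$

Every Gaussian brane with $\alpha\ge1$ is therefore admissible.

By (2.2), $T\ge0$ is equivalent to $\nu\le\nu_e$, where

$$
\nu_e=3-\eta,\qquad \eta=\frac{4}{1+S(x)}=(1+\nu_e)h. \tag{3.3}
$$

At extremality $\Delta=u^2P+\eta\,\Xi(u)$, with $\Xi(0)=0$ and

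$$
\Xi'=1-r^3e^{-x(r^2-1)}-\int_1^rv^2e^{-x(v^2-1)}dv. \tag{3.4}
$$

Thus $\Delta\simeq\kappa u^2$ near the horizon, with

$$
\kappa=6+\eta\,(x-2). \tag{3.5}
$$

This is the inverse squared AdS$_2$ radius found in [1]. The C brane corresponds to $\eta=0$, $\kappa=6$.

To control the geometry outside the throat we need a global estimate.

**Lemma 1.** *If $2\le x_0\le x$, then for all $u\ge0$*

$$
\Xi(u)\ge\frac{(x_0-2)\,u^2}{1+(x_0-\frac32)u}. \tag{3.6}
$$

*Proof.* The right side of (3.4) increases with $x$, so we may take $x=x_0$. For $x=2$ the claim follows from $\Xi''\ge0$ and $\Xi'(0)=0$.

Let $x>2$ and $g=x-\frac32$, and let $H$ be the left side of (3.6) minus the right side. Then $H(0)=H'(0)=0$ and

$$
H''=2r^2(xr^2-2)e^{-x(r^2-1)}-\frac{2(x-2)}{(1+gu)^3}.
$$

This has the sign of

$$
2\ln r+\ln\frac{xr^2-2}{x-2}+3\ln(1+gu)-x(r^2-1).
$$

That function vanishes at $u=0$, and it is concave because $xr^2-2$ is a product of two positive linear factors. Hence $H'$ increases on an initial interval, possibly empty, and decreases afterwards.

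Bounding $v^2$ by $v^3$ in (3.4), we find

$$
H'(\infty)\ge1-\frac{x+1}{2x^2}-\frac{x-2}{g}=\frac1{2x-3}-\frac{x+1}{2x^2}>0 .
$$

So $H'\ge0$ everywhere, and $H\ge0$. ∎

## 4 AdS$_2$ instabilities and global stability

### 4.1 The throat criterion

On an extremal brane define

$$
\Theta=\frac\kappa4+m^2+2\beta-\frac K\kappa . \tag{4.1}
$$

The AdS$_2$ BF bound is $\Theta\ge0$. We recall the standard argument that its violation produces bound states.

Take $R=u^{-1/2}\zeta(\ln u+\ell)$ with $\zeta\in C_c^\infty(\mathbb R)$. As $\ell\to\infty$,

$$
\mathcal E[R]\longrightarrow\int_{\mathbb R}\big(\kappa\,\zeta'^2+\Theta\,\zeta^2\big).
$$

If $\Theta<0$, the limit is negative for a sufficiently wide $\zeta$. Widely separated values of $\ell$ give disjoint supports, so $N_n=\infty$. On a fixed test function of this kind, $\mathcal E$ is continuous in the background parameters. Any finite number of these states therefore persists at small $T>0$.

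The converse fails in general. Take the extremal C brane with $m^2=-2$, $n=0$ and $\Theta=0$. The potential in (2.6) is then

$$
\tfrac12-2r^2-K\Big(\frac{r^2}{P}-\frac16\Big),
$$

and the bracket is positive for $u>0$. The relations $2\beta=\frac12+\frac K6$ and $\beta^2+\frac K4=3q^2$ force $K\to\infty$ as $q\to\infty$. So for large $q$ there are bound states although the BF bound holds. Stability needs a separate, global argument.

### 4.2 A positivity criterion

Let $f$ be smooth with $f(0)=0$. Expanding $\int(\Delta R'+fR)^2/\Delta\ge0$ and integrating by parts gives

$$
\int\Delta R'^2du\ge\int\Big(f'-\frac{f^2}{\Delta}\Big)R^2du. \tag{4.2}
$$

This classical device is known in black hole perturbation theory as the S-deformation [16], and is also the tool used in [15].

**Lemma 2.** *Let $\Delta\ge\Delta_\tau$ and $m^2\ge-2$. If $K\le8$ and $8\tau+12\beta>3+K$, then $\mathcal E$ is gapped.*

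*Proof.* By monotonicity take $\Delta=\Delta_\tau$ and $m^2=-2$. Choose $f=u(3+6u+2u^2)$. Then $f'-2r^2=1+8u+4u^2$, and

$$
P\,(1+8u+4u^2)-(3+6u+2u^2)^2=-3+16u+9u^2 .
$$

Hence (4.2) gives $\mathcal E\ge\int WR^2du$, with

$$
W=\frac{\tau(1+2\beta)+(8\tau+12\beta-3-K)u+(16+4\tau+8\beta-2K)u^2+(9+2\beta-K)u^3}{\tau+uP}.
$$

This function is positive and has positive limits at $0$ and $\infty$. ∎

## 5 NC effects in the canonical ensemble

As in [1], the canonical ensemble is the one with $\mathcal Q$ fixed.

**Result 1.** *Let $q\ge1$ and $m^2\ge-2$. Take any admissible brane, in particular any Gaussian brane with $\alpha\ge1$. Compare it with the C brane that has the same $T\ge0$, $\mathcal Q$ and $\mathcal B$. Then, in every Landau level,*

$$
N_n^{\rm NC}\le N_n^{\rm C}. \tag{5.1}
$$

*If $N_n^{\rm C}=0$, the NC form is gapped.*

The idea is to compare the two forms with the relative weight that cancels the magnetic term. This works when the electric field is strong enough. When it is weak, Lemma 2 excludes NC bound states altogether.

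### 5.1 The two horizons

The symbols $\tau,\nu,a,b,K,\beta$ refer to the NC brane. Let $\varepsilon r_h$ be the horizon radius of the C brane. Equality of the temperatures reads

$$
\tau=3\varepsilon-\frac{\nu}{\varepsilon^3}. \tag{5.2}
$$

The right side increases with $\varepsilon$ and equals $3-\nu>\tau$ at $\varepsilon=1$. Hence $\varepsilon<1$.

From (2.2) and $h\le6/5$ we have

$$
\tau+\tfrac{11}5\nu\ge\tfrac95 . \tag{5.3}
$$

If $\varepsilon\le\frac12$, then $3\varepsilon=\tau+\nu/\varepsilon^3\ge\frac95$, a contradiction. So $\frac12<\varepsilon<1$.

In its own horizon units, the C brane has parameters $(\tau/\varepsilon,\,K/\varepsilon^4,\,\beta/\varepsilon^2)$.

### 5.2 Strong electric field: $K\ge4\varepsilon^2$

We evaluate both forms on the same function $R(u)$. Set

$$
Y=uP,\qquad s=\frac{\tau}{1+\varepsilon},\qquad \varrho=\frac{(1+\varepsilon)^2}{\varepsilon}<\frac92,
$$

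$$
D=(\tau+Y)\Big(\frac\tau\varepsilon+Y\Big)=Y^2+\varrho sY+\varrho s^2 .
$$

Use (2.5) in the NC form and subtract $\varepsilon^2\mathcal E^{\rm C}$. The terms in $\beta$ cancel. For the others we have

$$
\Delta_\tau-\varepsilon^2\Delta_{\tau/\varepsilon}=(1-\varepsilon^2)\Delta_s,\qquad
\frac{\varepsilon^{-2}}{\tau/\varepsilon+Y}-\frac1{\tau+Y}=\frac{1-\varepsilon^2}{\varepsilon^2}\,\frac{s+Y}{D}.
$$

Therefore

$$
\frac{\mathcal E^{\rm NC}-\varepsilon^2\mathcal E^{\rm C}}{1-\varepsilon^2}\ge\int\Big[\Delta_sR'^2+\Big(-2+\frac{4u(s+Y)}{D}\Big)r^2R^2\Big]du. \tag{5.4}
$$

Now apply (4.2) to $\Delta_s$ with $f=r^3-1$. Since $(r^2+r+1)^2=r^2P+2r+1$ and $2r+1\le3r^2$,

$$
f'-\frac{f^2}{\Delta_s}-2r^2=\frac{sr^2-u(2r+1)}{s+Y}\ge r^2\,\frac{s-3u}{s+Y}.
$$

The right side of (5.4) is thus at least $\int WR^2du$, where

$$
W=\frac{r^2}{(s+Y)D}\Big\{sD+u\big[4(s+Y)^2-3D\big]\Big\}.
$$

If $s=0$, then $W=r^2/P\ge1/6$.

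If $s>0$, the brace is positive wherever the square bracket is nonnegative. Where the square bracket is negative, we use $u\le Y/6$ to bound the brace below by

$$
\tfrac16\Big[Y^3+(14-3\varrho)\,sY^2+(4+3\varrho)\,s^2Y+6\varrho\, s^3\Big].
$$

This is positive because $\varrho<9/2$. Also $W\to1$ at both ends of the half-line.

In either case there is a constant $c>0$ with

$$
\mathcal E^{\rm NC}[R]\ \ge\ \varepsilon^2\,\mathcal E^{\rm C}[R]+c\int R^2du . \tag{5.5}
$$

A space on which $\mathcal E^{\rm NC}$ is negative definite is therefore one on which $\mathcal E^{\rm C}$ is negative definite. If $\mathcal E^{\rm C}\ge0$, then $\mathcal E^{\rm NC}$ is gapped.

### 5.3 Weak electric field: $K<4\varepsilon^2$

Since $q\ge1$, we have $a^2<\varepsilon^2$ and $\beta\ge b$. By Lemma 2, the NC form is gapped once we show

$$
8\tau+12b\ge3+4\varepsilon^2. \tag{5.6}
$$

Suppose first that $\varepsilon^2\ge\frac12$. From (5.2),

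$$
b^2+\tau\varepsilon^3=3\varepsilon^4-a^2>3\varepsilon^4-\varepsilon^2\ge\varepsilon^4 .
$$

Thus $(b/\varepsilon^2)^2+\tau/\varepsilon>1$, which implies $b/\varepsilon^2+\tau/\varepsilon>1$. In this range both $12\varepsilon^2$ and $8\varepsilon$ are at least $3+4\varepsilon^2$, so (5.6) holds.

Suppose next that $\varepsilon^2<\frac12$. Then

$$
\nu=\varepsilon^3(3\varepsilon-\tau)\le\tfrac34-\tfrac{\tau}{2\sqrt2}\le\tfrac34-\tfrac7{20}\tau .
$$

Inserting this in (5.3) gives $\tau\ge\frac{15}{23}$. So $8\tau>5>3+4\varepsilon^2$. This completes the proof of Result 1. ∎

### 5.4 Consequences

At fixed charge, the outer boundaries of the two unstable regions obey

$$
\mathcal B_{c2}^{\rm NC}(T,\mathcal Q)\le\mathcal B_{c2}^{\rm C}(T,\mathcal Q),\qquad T_c^{\rm NC}(\mathcal Q,\mathcal B)\le T_c^{\rm C}(\mathcal Q,\mathcal B).
$$

On the commutative transition line the NC brane is strictly stable. The comparison applies to each brane separately, so it does not matter whether $\alpha$ or $\theta$ is held fixed along a curve, provided $\alpha\ge1$.

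Some lower bound on $q$ is necessary. Take $q=\frac14$, $m^2=-2$, $n=0$ and $T=\mathcal Q=0$. The C brane has $12\beta=3\sqrt3>3$ and is gapped by Lemma 2. The brane with $\alpha=1$ has $\kappa=6$ and $\nu_e\simeq0.844$, so $\Theta=(\sqrt{\nu_e}-1)/2<0$.

## 6 Critical magnetic fields

In this section we take the Gaussian profile and the scalar used for the critical fields in [1], namely $q=1$ and $m^2=-2$. The lowest Landau level is the most unstable, so $\beta=b$.

At fixed $\alpha$, define

$$
\mathfrak B_{\mathcal Q}(\alpha)=\sup\frac{\mathcal B}{\mathcal Q},\qquad \mathfrak B_\mu(\alpha)=\sup\frac{\mathcal B}{\mu^2},
$$

where the suprema run over all branes with $T\ge0$ and $N_0>0$. These are the largest upper critical fields in the two ensembles. Note that $\mathcal B/\mathcal Q=2b/\sqrt K$ and $\mathcal B/\mu^2=b/K$.

### 6.1 Closed formulas

On the extremal curve $b^2+K/4=\nu_e$, the function $\Theta$ increases with $b$. It vanishes at

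$$
b(\kappa)=\frac w2-\frac\kappa4,\qquad K(\kappa)=\kappa\Big(w-2-\frac\kappa4\Big),\qquad w=\sqrt{2\kappa+4\nu_e}. \tag{6.1}
$$

We also use (6.1), at the same $\nu_e$, with $\kappa$ replaced by

$$
\hat\kappa=\begin{cases}\kappa, & 2\le x\le\frac72\ \text{ or }\ x\ge9,\\[2pt] 6+\frac32\eta, & \frac72<x<9.\end{cases} \tag{6.2}
$$

Appendix A shows that $b>0$ and $K\ge\frac32$ in (6.1), for both $\kappa$ and $\hat\kappa$.

**Result 2.** *For every $\alpha\ge1$,*

$$
\frac{2b(\kappa)}{\sqrt{K(\kappa)}}\le\mathfrak B_{\mathcal Q}\le\frac{2b(\hat\kappa)}{\sqrt{K(\hat\kappa)}},\qquad
\frac{b(\kappa)}{K(\kappa)}\le\mathfrak B_\mu\le\frac{b(\hat\kappa)}{K(\hat\kappa)}. \tag{6.3}
$$

*These are equalities for $1\le\alpha\le\sqrt7/2$, for $\alpha\ge3/\sqrt2$, and for the C brane.*

The lower bounds follow from section 4.1. We prove the upper bounds first at the extremal endpoint and then at all temperatures.

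**The extremal endpoint.** Write $\hat\kappa=6+d$, $\hat b=b(\hat\kappa)$ and $\hat K=K(\hat\kappa)$, so that now $w^2=24+2d-4\eta$. Set $g=2$ for $x<9$ and $g=x-\frac32$ for $x\ge9$. For the C brane set $d=\eta=0$ and $g=2$.

Apply Lemma 1 with $x_0=\min(x,\frac72)$ if $x<9$, and with $x_0=x$ otherwise. The extremal metric function then satisfies

$$
\Delta_e\ge u^2\hat P,\qquad \hat P=P+\frac{d}{1+gu}. \tag{6.4}
$$

In (4.2) we shall use $f=uF$, where

$$
F=\frac{\hat\kappa}2+6u+2u^2,\qquad J\equiv f'-2r^2=\frac{\hat\kappa}2-2+8u+4u^2 .
$$

We claim that

$$
Z\equiv\hat P\,(J+2\hat b)-F^2-\hat Kr^2\ge0\qquad(u\ge0). \tag{6.5}
$$

By (6.1), $J+2\hat b=w-2+8u+4u^2$. If $\hat P$ is replaced by $P+d$, the terms of order $u^0$, $u^3$ and $u^4$ in $Z$ cancel. What remains is $C_1u+C_2u^2$, with

$$
C_1=46+12d+\frac{d^2}2-(8+2d)w,\qquad C_2=27+7d+\frac{d^2}4-(5+d)w .
$$

Since $\hat P=P+d-dgu/(1+gu)$, we obtain

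$$
\frac{1+gu}{u}\,Z=\big[C_1-dg(w-2)\big]+\big[C_2+g(C_1-8d)\big]u+g\,(C_2-4d)\,u^2. \tag{6.6}
$$

We check that all three coefficients are nonnegative.

*For $x<9$ and for the C brane*, we have $d\le\frac32\eta$. Hence $w^2\le24-\frac23d$, and so $w\le\frac{49}{10}-\frac d{15}$. It follows that

$$
C_1-6d\ge\tfrac{34}5-\tfrac{49}{15}d+\tfrac{19}{30}d^2>0,\qquad C_2-4d\ge\tfrac52-\tfrac{47}{30}d+\tfrac{19}{60}d^2>0,
$$

because both quadratics have negative discriminant. With $g=2$ and $w<5$, these two inequalities make every coefficient in (6.6) positive.

*For $x\ge9$*, Appendix A gives $dg\le2$. Thus $d\le\frac4{15}$ and $w\le5$, so $C_1\ge6+2d$ and $C_2\ge2+2d$. Again every coefficient is nonnegative. This proves (6.5).

**All temperatures.** Take any brane with the given $\alpha$, and put

$$
\sigma=\nu_e-\nu\ge0,\qquad \delta=\hat b-b,\qquad k=\hat K-K .
$$

By (3.1) and (6.4),

$$
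\Delta=\Delta_e+\sigma(rG-1)\ge u(\sigma+u\hat P).
$$

We replace $\Delta$ by this lower bound and apply (4.2). The result is

$$
\mathcal E\ge\int\frac{\Pi\,R^2}{\sigma+u\hat P}\,du,\qquad \Pi=uZ+\sigma(J+2b)-2\delta\,u\hat P+k\,ur^2 . \tag{6.7}
$$

If $\delta\le0$, then $k=4(\sigma+b^2-\hat b^2)\ge0$, and every term of $\Pi$ is nonnegative.

Now let $\delta>0$, and suppose that $\mathcal B/\mathcal Q$ or $\mathcal B/\mu^2$ is at least the corresponding upper bound in (6.3). In either case $K\le\hat Kb/\hat b$, that is, $k\ge\delta\hat K/\hat b$.

The equation $\Theta=0$, together with $\hat\kappa\ge6$ and $\hat K\ge\frac32$, gives

$$
2\hat\kappa\hat b=\hat K+\tfrac14\hat\kappa(8-\hat\kappa)\le\hat K+3\le3\hat K .
$$

Hence $3k\ge2\hat\kappa\delta\ge12\delta$. We also have $\sigma\ge k/4$, $J\ge8u+4u^2$ and $\hat P\le\hat\kappa+4u+u^2$. Therefore

$$
\Pi\ge u\big[(3k-2\hat\kappa\delta)+(3k-8\delta)u+(k-2\delta)u^2\big]\ge0 .
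$$

So $N_0=0$ at every temperature, which proves Result 2. ∎

For the C brane, (6.1) gives the throat values $b=\sqrt6-\frac32$ and $K=12\sqrt6-21$; compare [11]. Result 2 shows that no hair exists beyond them at any temperature, so

$$
\mathfrak B_\mu^{\rm C}=\omega\equiv\frac{27+2\sqrt6}{282}. \tag{6.8}
$$

Some values of (6.3) are listed below.

| $\alpha$ | $\nu_e$ | $\kappa$ | $\mathfrak B_{\mathcal Q}$ | $\mathfrak B_\mu$ |
|---|---|---|---|---|
| $1$ | 0.844 | 6 | 0.579 | 0.182 |
| $5/4$ | 1.487 | 7.70 | 0.333 | 0.072 |
| $\sqrt2$ | 1.970 | 8.06 | between 0.325 and 0.391 | between 0.060 and 0.075 |
| C brane | 3 | 6 | 0.655 | 0.113 |

### 6.2 The grand canonical window

**Result 3.** *There is a unique $\alpha_*>1$ such that $\mathfrak B_\mu(\alpha)>\omega$ for $1\le\alpha<\alpha_*$ and $\mathfrak B_\mu(\alpha)<\omega$ for every finite $\alpha>\alpha_*$. It is the unique solution of $b(\kappa)=\omega K(\kappa)$.*

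*Proof.* For given $\eta$, consider the point of the extremal curve at which $b=\omega K$. It satisfies

$$
\eta=3-\frac K4-\omega^2K^2. \tag{6.9}
$$

Both $\Theta$ and $b/K$ increase with $b$ along the curve. So $b(\kappa)/K(\kappa)>\omega$ exactly when $\Theta<0$ at this point.

At this point $\Theta$ is increasing in $\kappa$. It vanishes when

$$
8\omega K=8-\kappa_0-\kappa+\frac{\kappa_0(8-\kappa_0)}{\kappa-\kappa_0},\qquad \kappa_0=\frac1{2\omega}\in(4,6). \tag{6.10}
$$

Write $\kappa=6+d_*$ in (6.10). As $d_*$ runs from $0$ to $2$, the function $K$ is convex and decreases from $12\sqrt6-21$ to $0$. By (6.9), $\eta$ is then concave in $d_*$ and increases from $0$ to $3$.

Consequently $p(\eta)=d_*/\eta$ is continuous, positive, nondecreasing and at most $\frac23$. We have shown that

$$
\operatorname{sign}\Big(\frac{b(\kappa)}{K(\kappa)}-\omega\Big)=\operatorname{sign}\Big(p(\eta)-\frac{\kappa-6}{\eta}\Big), \tag{6.11}
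$$

and the same holds for $\hat\kappa$.

Now $(\kappa-6)/\eta=x-2$, and $\eta$ decreases with $x$. Hence $p(\eta)-(x-2)$ is strictly decreasing in $x$, with a single zero $x_*\in(2,\frac83]$.

For $x\le\frac72$ the bounds (6.3) coincide, and (6.11) gives the claim. For $x>\frac72$ we have $(\hat\kappa-6)/\eta\ge\frac32>p$, so the upper bound in (6.3) is below $\omega$. ∎

The series (3.2) gives $S(2.4)\simeq1.0680$ and $S(2.5)\simeq1.1310$. The corresponding values of $b/K$ are $0.1168$ and $0.1068$, on either side of $\omega\simeq0.1131$. Thus $1.09<\alpha_*<1.12$. At the cutoff, $S(2)\simeq0.8549$ and $\mathfrak B_\mu(1)\simeq1.61\,\omega$.

For $1\le\alpha<\alpha_*$ and

$$
\omega\le\frac{\mathcal B}{\mu^2}<\frac{b(\kappa)}{K(\kappa)},
$$

the C brane has no bound state at any temperature. The NC brane has infinitely many at $T=0$, and arbitrarily many at sufficiently small $T>0$. This hair is due to the smearing alone.

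## 7 Schrödinger potentials at fixed horizon radius

The potentials in section 6 of [1] are compared at fixed $r_h$, $\mathcal Q$ and $\mathcal B$. For that comparison the enhancement can be proved in general.

In (3.1), both $h$ and the integrand decrease with $x$. So $\Delta$ increases pointwise with $\alpha$, and so does $\mathcal E$. For any $q$, $m$ and $n$,

$$
N_n(\alpha_1)\ge N_n(\alpha_2)\ge N_n^{\rm C}\qquad\text{if }1\le\alpha_1\le\alpha_2\text{ and }\nu\le\nu_e(\alpha_1). \tag{7.1}
$$

The difference can be infinite. For $q=1$, $m^2=-2$, $\mathcal B=0$ and $\nu=\nu_e(1)$, section 4.1 gives $N_0=\infty$ at $\alpha=1$. The C brane with the same data has $\tau>2$ and $K<4$, and is gapped by Lemma 2.

There is no conflict with Result 1. By (2.2), smearing at fixed $r_h$ and charges cools the brane, so (7.1) compares states at different temperatures.

Three further points explain where our conclusions differ from those of [1].

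- **A steeper throat opposes the BF instability.** Indeed $\partial\Theta/\partial\kappa=\frac14+K/\kappa^2>0$. The gain in Result 3 comes from the reduction of $\nu_e$. It is present at $\alpha=1$, where the throat radius has its commutative value.
- **The commutative extremality condition cannot be used near the cutoff.** The near-extremal plots in section 6 of [1] take $\nu=2.99$. For all $\alpha\le2$ one has $\nu_e<2.94$, so such a background has $T<0$ and $r_h$ is not its outer horizon.
- **The charge terms in the throat depend on $\alpha$.** Their coefficients are $K/\kappa^2$ and $2\beta/\kappa$, evaluated at $\nu=\nu_e$. The throat equation in section 7 of [1] uses their values at $\kappa=6$, $\nu=3$.

## 8 Conclusions and further investigations

Whether smearing favors scalar hair depends on what is held fixed.

- At fixed $(r_h,\mathcal Q,\mathcal B)$, it never removes a bound state.
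- At fixed $(T,\mathcal Q,\mathcal B)$, it never adds one when $q\ge1$ and $m^2L^2\ge-2$. Only the conditions (2.4) are needed, so this is not special to the Gaussian.
- At fixed $\mu$, with $q=1$ and $m^2L^2=-2$, it raises the largest critical field exactly when $1\le\alpha<\alpha_*$.

For $\sqrt7/2<\alpha<3/\sqrt2$ we have only the two-sided bounds (6.3), and we do not claim that the throat value is exact there. Results 1 and 3 do cover that interval. It remains to decide whether a state binds outside the throat in that range, to find the smallest charge for which Result 1 holds, and to construct the nonlinear vortex phase in the window of section 6.2.

## A Estimates for the NC quantities

The series (3.2) shows that $S$ is increasing and convex, and that

$$
2xS'=(2x-3)S+1 .
$$

Its first five, seven and eleven terms give, respectively,

$$
S(2)>\tfrac56,\qquad S(\tfrac72)>2,\qquad S(9)>105 .
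$$

**Positivity of $b$ in (6.1).** This is equivalent to $\kappa(\kappa-8)<16\nu_e$.

For $x\le\frac72$ we have $\eta<\frac{24}{11}$. So $\nu_e>\frac9{11}$ and $\kappa<9.3$, which suffices.

For $x\ge\frac72$, convexity and $S'(\frac72)>1$ give $S>x-3$. So $\kappa<10$, while $\nu_e>\frac53$, which again suffices.

The inequality holds for $\hat\kappa$ as well, since $6\le\hat\kappa\le\kappa$.

**The bound $K\ge\frac32$ in (6.1).** If $K<\frac32$, then $\Theta=0$ and $\kappa\ge6$ give

$$
0<2b=2-\frac\kappa4+\frac K\kappa<\frac34 .
$$

Then $\nu_e=b^2+K/4<\frac{33}{64}$, contradicting $\nu_e>\frac9{11}$. The argument for $\hat\kappa$ is identical.

**The bound $dg\le2$ for $x\ge9$.** Here $dg=4(x-2)(x-\frac32)/(1+S)$, so it suffices to show $S\ge2(x-2)(x-\frac32)$. This holds at $x=9$, where the right side is $105$. It persists for larger $x$ because

$$
(\ln S)'\ge1-\frac3{2x}\ge\frac56>\frac1{x-2}+\frac1{x-\frac32}.
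$$
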